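\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}

\begin{document}

\title{Optimal estimates for the conductivity problem with an inclusion of arbitrary contrast close to the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A convex inclusion of conductivity $k$ lies at distance $\eps$ from the boundary of a body of conductivity one, on which the potential is prescribed. For $k=\infty$, Li and Xu (2017) found the optimal blow-up rate of the electric field in all dimensions. We extend their pointwise upper bound and their lower bound to all $k\ge1$, with constants independent of both $k$ and $\eps$. The role of $\eps$ is taken over by $\eps+k^{-2}$. For $k\le1$ the field is uniformly bounded. We also identify the leading term of the field as $\eps+k^{-2}\to0$, and compute it explicitly for planar inclusions and for balls in every dimension.
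\end{abstract}

\section{Introduction and main results}

The electric field in a thin gap of a composite can be large only if the gap is narrow and the contrast between the phases is high. Most of the theory treats one of these two parameters at a time, either keeping the contrast bounded or setting it equal to zero or infinity. A real conductor has large but finite conductivity, and neither limit tells us how large its field is. In this paper we answer this question for an inclusion close to the boundary of the matrix.

For bounded contrast, Li and Vogelius \cite{lv} and Li and Nirenberg \cite{ln} showed that the gradient is bounded independently of the distance $\eps$ between inclusions. For two perfect conductors in $\R^n$ it blows up at the rate $\eps^{-1/2}$, $|\eps\log\eps|^{-1}$ or $\eps^{-1}$, according as $n=2$, $n=3$ or $n\ge4$. See Ammari, Kang and Lim \cite{akl} and Bao, Li and Yin \cite{bly}, and \cite{lly} for asymptotics. Li and Xu \cite{lx} obtained these rates, with pointwise bounds, for one perfect conductor close to the boundary. Their work was continued by Zhao \cite{z}, who derived asymptotics for $m$-convex conductors, and by Chen, Hao and Xu \cite{chx}, who treated $C^{1,\alpha}$ boundaries. An insulator close to the boundary was studied by Li and Zhao \cite{lz}. A recent survey is \cite{dy}.

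Estimates that are sharp in both the conductivity $k$ and $\eps$ are known for disks in the plane \cite{akl,aklll,dl,jk,ly}. In particular, for a disk with $k>1$ near the boundary of a larger disk, Ammari, Kang, Lee, Lee and Lim \cite{aklll} found the rate $(k^{-1}+\sqrt\eps)^{-1}$. They expected it to persist for general shapes, and they raised the three-dimensional problem. For two spheres, Batchelor and O'Brien \cite{bo} found by a formal analysis that the flux near the contact is governed by the parameter $k^2\eps$ and by an integral equation on a plane. Finite moduli have recently been considered for imperfectly bonded interfaces \cite{dyz} and in elasticity \cite{lzh}. For the problem studied here, we know of no earlier estimate that is sharp in both parameters for a noncircular inclusion, or for any inclusion when $n\ge3$.

We now describe the setting. Let $D\subset\R^n$, $n\ge2$, be a bounded domain and $D_1\Subset D$ a convex open set, both of class $C^{2,\alpha}$ with $0<\alpha<1$. Put $\Omega=D\setminus\overline D_1$. Suppose that $\eps=\operatorname{dist}(D_1,\p D)<1/2$ is attained at $P=0\in\p D$ and $P_1=(0',\eps)\in\p D_1$. Near these points $D$ and $D_1$ lie above the graphs $x_n=h(x')$ and $x_n=\eps+h_1(x')$, $|x'|<2R_0$, where $h$, $h_1$ and their gradients vanish at $0'$. We assume that for some $\kappa_0>0$,
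\begin{equation}\label{geom}
A:=\tfrac12\nabla^2(h_1-h)(0')\ge\kappa_0I,\qquad
\operatorname{dist}(x,\p D)\ge\kappa_0(\eps+|x|^2)\quad\text{on }\p D_1 .
\end{equation}
Thus the boundaries are relatively strictly convex at $P$ and are close only there. A constant is \emph{universal} if it depends only on $n,\alpha,\kappa_0,R_0$, $\operatorname{diam}D$ and the $C^{2,\alpha}$ characters of the boundaries. The letters $C,c$ denote positive universal constants. They never depend on $k$ or $\eps$.

For $\varphi\in C^2(\p D)$ and $0<k<\infty$, let $u\in H^1(D)$ solve
\begin{equation}\label{main}
\begin{cases}
Lu:=-\operatorname{div}\big((\chi_\Omega+k\chi_{D_1})\nabla u\big)=0&\text{in }D,\\
u=\varphi&\text{on }\p D.
\end{cases}
\end{equation}
For $k=\infty$ the equation means that $u$ is harmonic in $\Omega$ and constant on $\overline D_1$, with $\int_{\p D_1}\p_\nu u|_+=0$. Here $\nu$ is the outer normal of $D_1$, and $+$, $-$ denote limits from outside and inside $D_1$. Gradients on $\overline\Omega$ are taken from $\Omega$.

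As in \cite{lx}, let $v_0,v_1$ be harmonic in $\Omega$, with $v_0=0$, $v_1=1$ on $\overline D_1$ and $v_0=\varphi-\varphi(P)$, $v_1=0$ on $\p D$. Set
\[
Q[\varphi]=\int_{\p D_1}\p_\nu v_0|_+,\qquad
\rho_n(t)=\begin{cases}\sqrt t,&n=2,\\ (1+|\log t|)^{-1},&n=3,\\ 1,&n\ge4.\end{cases}
\]
These objects do not depend on $k$. The relevant length scale is
\[
\sigma=\sqrt{\eps+k^{-2}}.
\]

\begin{theorem}\label{thm1}
Assume \eqref{geom} and let $u$ solve \eqref{main}.

{\rm(i)} If $1\le k\le\infty$, then for $x\in\overline\Omega$,
\begin{equation}\label{upper}
|\nabla u(x)|\le\frac{C\rho_n(\sigma^2)|Q[\varphi]|}{\sigma^2+|x|^2}
+C\Big(\frac{|x|+k^{-1}}{\sigma^2+|x|^2}+1\Big)\|\varphi\|_{C^2(\p D)}.
\end{equation}
For each $c^*>0$ there is $\sigma_0>0$, depending only on $c^*$ and universal constants, such that if $|Q[\varphi]|\ge c^*\|\varphi\|_{C^2(\p D)}$ and $\sigma\le\sigma_0$, then
\begin{equation}\label{lower}
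|\nabla u(x)|\ge\frac{\rho_n(\sigma^2)|Q[\varphi]|}{C\sigma^2},\qquad x\in\overline{PP_1}.
\end{equation}

{\rm(ii)} If $0<k\le1$, then $\|\nabla u\|_{L^\infty(D)}\le C\|\varphi\|_{C^2(\p D)}$.
\end{theorem}

\begin{remark}
Since $|x|$ and $\operatorname{dist}(x,\overline{PP_1})$ differ by at most $\eps$, the case $k=\infty$ gives the upper bound of \cite[Theorem 1.1]{lx} and, for small $\eps$, its lower bound. Part (ii) is the boundary counterpart of the results of \cite{jk,dy2} on two inclusions whose conductivities lie on opposite sides of $1$.
\end{remark}

\begin{remark}
For $k\ge1$ we have $|\nabla u|_-\le|\nabla u|_+$ on $\p D_1$, and $|\nabla u|$ is subharmonic in $D_1$. Hence the optimal rate of $\|\nabla u\|_{L^\infty(D)}$ as $\sigma\to0$ is
\[
\frac1{\sqrt{\eps+k^{-2}}}\ \ (n=2),\qquad
\frac1{(\eps+k^{-2})|\log(\eps+k^{-2})|}\ \ (n=3),\qquad
\frac1{\eps+k^{-2}}\ \ (n\ge4).
\]
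In particular, the best $\eps$-independent Lipschitz constant grows like $k$, $k^2/\log k$ and $k^2$, respectively. The hypothesis on $Q$ is not vacuous. Green's formula gives $Q[\varphi]=\int_{\p D}(\varphi-\varphi(P))|\nabla v_1|$, so $Q[|x|^2]\ge c$ for small $\eps$ by \eqref{lx} below.
\end{remark}

We can also find the leading term. Define
\[
\lambda=\begin{cases}\pi/\sqrt{A\eps},&n=2,\\ \pi|\log\sigma^2|/\sqrt{\det A},&n=3,\\ \int_\Omega|\nabla v_1|^2,&n\ge4,\end{cases}
\]
and, for $\gamma\ge0$,
\[
\Theta_2(\gamma)=\int_0^1\Big(\frac{1-t}{1+t}\Big)^\gamma dt,\qquad
\Theta_n(\gamma)=(n-2)\int_0^1t(1-t^2)^{\frac{n-4}2}\Big(\frac{1-t}{1+t}\Big)^\gamma dt\quad(n\ge3).
\]

\begin{theorem}\label{thm2}
Assume \eqref{geom} and $A=\kappa I$. (The latter always holds when $n=2$, and it holds for balls.) Then on $\overline{PP_1}$,
\begin{equation}\label{asymp}
\nabla u=\frac1{\eps\lambda}\,\Theta_n\Big(\frac1{2k\sqrt{\kappa\eps}}\Big)\Big(Q[\varphi]\,e_n+o(1)\|\varphi\|_{C^2(\p D)}\Big),
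\end{equation}
where $o(1)\to0$ uniformly as $\eps+k^{-2}\to0$. No relation between $\eps$ and $k$ is required.
\end{theorem}

\begin{remark}
Since $\Theta_n(0)=1$, the perfect conductor gives the correct leading term when $k^2\eps\to\infty$. When $k^2\eps\to0$, the factor in front of the last parenthesis in \eqref{asymp} is asymptotic to
\[
\frac{\kappa k}{\pi}\ \ (n=2),\qquad \frac{\kappa^2k^2}{2\pi\log k}\ \ (n=3),\qquad \frac{(n-2)\kappa k^2}{\lambda}\ \ (n\ge4).
\]
For general $A$, Proposition \ref{prop3} gives the leading term by means of a Robin problem in a half-space. That problem corresponds to the formal equation of \cite{bo}.
\end{remark}

For finite $k$ the solution is not constant on $D_1$, so the decomposition of \cite{bly,lx} is not available. We use instead
\begin{equation}\label{decomp}
u=\varphi(P)+Q[\varphi]H+E,\qquad\text{where}\quad LH=\frac{\chi_{D_1}}{|D_1|},\quad H\in H_0^1(D).
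\end{equation}
We show that $H$ is of size $\rho_n(\sigma^2)$ near $P$ and that $E=v_0+O(1/k)$. A barrier acting across the interface at the scale $1/k$ then turns these bounds into gradient bounds, however thin the gap is.

Section \ref{sec2} contains the proof of Theorem \ref{thm1}. In Section \ref{sec3} we solve the half-space problem for $A=\kappa I$ and prove Theorem \ref{thm2}.

\section{Proof of Theorem \ref{thm1}}\label{sec2}

By linearity we assume $\varphi(P)=0$ and $\|\varphi\|_{C^2(\p D)}\le1$. Write $Q=Q[\varphi]$, $\rho=\rho_n(\sigma^2)$ and $d(x)=\eps+|x|^2$.

It suffices to treat $k<\infty$. Indeed, for fixed $\eps$ the solutions converge weakly in $H^1$, as $k\to\infty$, to the solution with $k=\infty$ (see the appendix of \cite{bly}). By Lemma \ref{local} below they also converge in $C^1(\overline\Omega)$. The same lemma gives $|\nabla u|\le C$ if $\eps\ge c$. We therefore take $\eps$ and $R_0$ smaller than suitable universal constants. Then
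\[
\delta(x'):=\eps+h_1(x')-h(x')=\eps+x'\cdot Ax'+O(|x'|^{2+\alpha})
\]
is comparable to $d(x)$ in $\Omega_{2R_0}$, where $\Omega_r=\{|x'|<r,\ h<x_n<\eps+h_1\}$. For a function $\psi$ on $\p D$ we put $\tilde\psi(x')=\psi(x',h(x'))$.

Let $w$ be continuous, and $C^1$ up to the boundary in each of the two phases $\Omega$ and $D_1$. Set
\[
Jw=k\,\p_\nu w|_--\p_\nu w|_+\qquad\text{on }\p D_1 .
\]
Then $Lw=-(\chi_\Omega+k\chi_{D_1})\Delta w+(Jw)\,dS$, with $\Delta w$ computed in each phase. So $w$ is a supersolution if $\Delta w\le0$ in both phases and $Jw\ge0$.

We call $w$ a \emph{solution with data of size $K$} if
\[
\Delta w=0\ \text{in }\Omega,\qquad \Delta w=f\ \text{in }D_1,\qquad Jw=0,\qquad w=\psi\ \text{on }\p D,
\]
where $f$ is a constant, $\psi(P)=0$ and $|f|+\|\psi\|_{C^2(\p D)}\le K$. The functions $u$, $H$ and $E$ are of this type.

\subsection{Outline of the proof of Theorem \ref{thm1}}

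Part (i) follows from three propositions.

\begin{prop}\label{prop1}
Let $k\ge1$ and let $w$ be a solution with data of size $K$. Then for $x\in\overline\Omega$,
\[
|\nabla w(x)|\le\frac{C}{\sigma^2+|x|^2}\sup\big\{|w(z)|:\ z\in D,\ |z|\le2|x|+\eps+k^{-1}\big\}+CK .
\]
\end{prop}

Let $\ell(x)=\log(2+|x|/\sigma)$ if $n=2$, and $\ell(x)=1$ if $n\ge3$.

\begin{prop}\label{prop2}
If $\sigma$ is smaller than a universal constant, then $|Q|\le C$ and
\begin{equation}\label{sup}
0\le H\le C\rho\,\ell,\qquad |E-v_0|\le \frac Ck,\qquad |v_0|\le C(|x|+\eps)\qquad\text{in }D.
\end{equation}
Consequently, in $\overline\Omega$,
\begin{equation}\label{grad}
|\nabla H|\le\frac{C\rho\,\ell(x)}{\sigma^2+|x|^2},\qquad
|\nabla E|\le C\Big(\frac{|x|+k^{-1}}{\sigma^2+|x|^2}+1\Big).
\end{equation}
\end{prop}

The third proposition involves a limit problem. Given $\tau\in[0,1]$, a matrix $A>0$ and $p\in\R^{n-1}$, let $b(y')=1-\tau^2+y'\cdot Ay'$ and consider
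\begin{equation}\label{model}
\Delta U=0\ \text{ in }\R^n_+,\qquad
\p_nU=\tau F\ \text{ on }\{y_n=0\},\qquad F(y'):=\frac{U(y',0)-p\cdot y'}{b(y')}.
\end{equation}
We require that $U\in C(\overline{\R^n_+})$, that $F$ be locally bounded, and that the boundary condition hold classically where $b>0$. The function $b$ vanishes only if $\tau=1$ and $y'=0$. In that case $U-p\cdot y'$ has trace $O(|y'|^2)$, so the Poisson formula gives an expansion
\begin{equation}\label{F0}
U(y)=p\cdot y'+F(0)y_n+o(|y|)\qquad(y\to0),
\end{equation}
which we take as the definition of $F(0)$. For $p=0$ we shall use the normalization
\begin{equation}\label{norm}
\begin{cases}
U(y)\to1\ \text{ as }|y|\to\infty,&n\ge3,\\
U(y)=O(\log(2+|y|))\ \text{ and }\ \int_\R F=1,&n=2.
\end{cases}
\end{equation}

A \emph{degenerating sequence} is a sequence of problems \eqref{main}, with the same universal constants, along which $\sigma\to0$, $(k\sigma)^{-1}\to\tau$, and the matrices in \eqref{geom} converge to a limit, still denoted by $A$. We omit the index of the sequence. Any sequence with $\sigma\to0$ has a degenerating subsequence, and along it $\delta(\sigma y')/\sigma^2\to b(y')$.

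Put $\mu=1/\sigma$ if $n=2$ and $\mu=\lambda$ if $n\ge3$. For small $\sigma$ we have $c\le\mu\rho\le C$; when $n\ge4$ this follows from \eqref{v1} below.

\begin{prop}\label{prop3}
Consider a degenerating sequence. Problem \eqref{model}, \eqref{norm} with $p=0$ has exactly one solution, and it satisfies $F(0)>0$. Moreover, uniformly on $\overline{PP_1}$,
\[
\sigma^2\mu\nabla H\to F(0)e_n,\qquad \sigma^2\mu\nabla E\to0 .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm1} (i)]
If $\sigma\ge c$, then Proposition \ref{prop1} and $|u|\le1$ give $|\nabla u|\le C$. For small $\sigma$, \eqref{upper} follows from \eqref{decomp} and \eqref{grad}. When $n=2$ we use here $\rho\,\ell(x)\le\sigma+|x|$ and $|Q|\le C$.

By Proposition \ref{prop3} and an argument by contradiction, $\p_nH\ge c\rho/\sigma^2$ on $\overline{PP_1}$ for all small $\sigma$. In the same way, $\sigma^2\rho^{-1}\max_{\overline{PP_1}}|\nabla E|\to0$ uniformly as $\sigma\to0$. Hence $|\nabla u|\ge(c|Q|-o(1))\rho/\sigma^2$ on $\overline{PP_1}$, which gives \eqref{lower}.
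\end{proof}

\subsection{Proof of Proposition \ref{prop1}}

By \eqref{geom} we can fix a small universal $c_0$ such that, for $x\in\overline\Omega$, the ball $B_x:=B(x,c_0d(x))$ meets at most one of $\p D$ and $\p D_1$, and $c_0d(x)\le|x|+\eps$.

\begin{lemma}\label{local}
Let $0<k<\infty$, let $w$ be a solution with data of size $K$, and let $x\in\overline\Omega$. In each phase of $D\cap B(x,c_0d(x)/2)$,
\[
\|\nabla w\|_{L^\infty}+d(x)^\alpha[\nabla w]_{C^\alpha}\le C\Big(\frac{\operatorname{osc}_{D\cap B_x}w}{d(x)}+K\Big).
\]
\end{lemma}

\begin{proof}
Subtract a constant from $w$ and dilate $B_x$ to unit size. Away from $\p D_1$ the claim is the usual interior or boundary $C^{1,\alpha}$ estimate. Near $\p D_1$ it is the Schauder estimate for a transmission problem, and we need only check that its constant is independent of $k$.

Flatten the interface and reflect one phase onto the other. This gives a diagonal elliptic system for $(w_-,w_+)$ whose coefficients do not involve $k$. The boundary conditions are
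\[
w_-=w_+,\qquad \theta\,\p_\nu w_--(1-\theta)\p_\nu w_+=0,\qquad\theta=\frac k{k+1}\in[0,1].
\]
After freezing coefficients and making a linear change of variables, the decaying solutions are $c_\pm e^{i\xi'\cdot x'-|\xi'|t}$, where $t$ is the distance to the interface. On them the boundary operators act, up to sign, as $c_--c_+$ and $|\xi'|(\theta c_-+(1-\theta)c_+)$. The determinant is $|\xi'|$ for every $\theta$. So the complementing condition holds uniformly for $\theta\in[0,1]$, and the local Schauder estimates of \cite[Section 9]{adn} hold with a uniform constant.
\end{proof}

Lemma \ref{local} is sufficient where $d\ge ck^{-2}$. For the rest of the gap we need a barrier. Put $s=x_n-\eps-h_1(x')$ and
\[
\mathcal C_r=\{|x'|<r,\ -\delta(x')<s<r\},\qquad
\Psi_\theta=\begin{cases}\delta(x')+s,&s\le0,\\ \delta(x')+\theta s/k,&s\ge0,\end{cases}\qquad\Psi=\Psi_1 .
\]
The function $\Psi_\theta$ vanishes on the bottom of $\mathcal C_r$, which lies in $\p D$. Since $\nu=-\nabla s/|\nabla s|$, for any $\zeta=\zeta(x')$ we have
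\begin{equation}\label{J}
J\zeta=(k-1)\frac{\nabla h_1\cdot\nabla\zeta}{|\nabla s|},\qquad J\Psi_\theta=(1-\theta)|\nabla s|+J\delta .
\end{equation}

\begin{lemma}\label{core}
There is a small universal $r_0>0$ with the following property. Let $k\ge1$ and $\sqrt\eps\le r\le r_0/k$. Suppose that $w$ vanishes on the bottom of $\mathcal C_{2r}$, and that in $\mathcal C_{2r}$
\[
|w|\le\frac{Mr}k,\qquad|\Delta w|\le\frac M{kr}\ \text{ in each phase},\qquad|Jw|\le M .
\]
Then $|w|\le CM\Psi$ in $\mathcal C_r$.
\end{lemma}

\begin{proof}
Fix $|z'|<r$ and let
\[
\xi=\Psi_{1/2}+\frac{|x'-z'|^2}{kr}.
\]
In $\mathcal C_{2r}$ we have $\delta\le Cr^2\le Cr/k$. Hence, with $C_0$ universal,
\[
0\le\xi\le\frac{Cr}k,\qquad\p_n\xi\ge\frac1{2k},\qquad|\Delta\xi|\le\frac{C_0}{kr}.
\]
Also $\xi\ge r/k$ on the top and on the lateral boundary. By \eqref{J},
\[
J\xi\ge\tfrac12-Ckr(r+k^{-1})\ge\tfrac12-Cr\ge\tfrac14
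\]
if $r_0$ is small. Let $\Lambda=4(C_0+1)k/r$ and $\Phi=(1-e^{-\Lambda\xi})/\Lambda$. As $\Lambda\xi\le C$, we have $c\xi\le\Phi\le\xi$ and
\[
\Delta\Phi=e^{-\Lambda\xi}\big(\Delta\xi-\Lambda|\nabla\xi|^2\big)\le-\frac c{kr},\qquad J\Phi=e^{-\Lambda\xi}J\xi\ge c .
\]
Thus $CM\Phi\pm w$ are supersolutions, nonnegative on $\p\mathcal C_{2r}$. It follows that $|w|\le CM\xi$. At points with $x'=z'$ we have $\xi\le\Psi$, and $z'$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
Let $S$ be the supremum in the statement and $r=r_0/k$. If $d(x)\ge r^2/4$, then $d(x)\ge c(\sigma^2+|x|^2)$, and Lemma \ref{local} gives the result.

Suppose $d(x)<r^2/4$. Then $\sqrt\eps\le r$ and $\sigma^2+|x|^2\le2k^{-2}$, and
\[
D\cap B_x\subset\mathcal C_r\subset\mathcal C_{2r}\subset B(0,1/k).
\]
In $\mathcal C_{2r}$ the function $w-\tilde\psi$ is bounded by $2S$, and its Laplacian is bounded by $CK$. By \eqref{J}, $|J(w-\tilde\psi)|\le CKkr\le CK$. Lemma \ref{core} gives
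\begin{equation}\label{corebd}
|w-\tilde\psi|\le C(k^2S+K)\Psi\qquad\text{in }\mathcal C_{r_0/k}.
\end{equation}
On $D\cap B_x$ we have $\Psi\le Cd(x)$ and $\operatorname{osc}\tilde\psi\le CKd(x)$. So $\operatorname{osc}_{D\cap B_x}w\le C(k^2S+K)d(x)$, and Lemma \ref{local} completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop2}}

We first recall the behavior of $v_0$ and $v_1$. Let $\bar u=(x_n-h)/\delta$ and $\hat u=(1-\bar u)\tilde\varphi$. By \cite[Proposition 2.1 and its proof]{lx},
\begin{equation}\label{lx}
|\nabla(v_1-\bar u)|+|\nabla(v_0-\hat u)|\le C\qquad\text{in }\Omega_{R_0}.
\end{equation}
Here is a short verification under our hypotheses. Both differences vanish on the top and bottom of $\Omega_{3R_0/2}$, are uniformly Lipschitz on its lateral boundary, and have Laplacian $O(1/\delta)$. Since $\Delta(\delta\bar u(1-\bar u))=-2/\delta+O(1)\le-1/\delta$, both are bounded by $C\delta\bar u(1-\bar u)$. The $W^{2,q}$ estimates on the balls $B_x$, with $q>n$, now give \eqref{lx}.

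The bound on $v_0$ in \eqref{sup} follows from \eqref{lx}. We also obtain
\begin{equation}\label{v1}
-\p_\nu v_1|_+=\frac1\delta+O(1)\ \text{ on the top of }\Omega_{R_0},\qquad
\frac cd\le-\p_\nu v_1|_+\le\frac Cd\ \text{ on }\p D_1 .
\end{equation}
Away from $\Omega_{R_0}$, the lower bound comes from the Harnack inequality and the Hopf lemma applied to $1-v_1$.

For a function $g$ on $\p D_1$, let $Gg\in H^1_0(D)$ solve $L(Gg)=g\,dS$. Since $Lv_1=-\p_\nu v_1|_+\,dS$, the maximum principle and \eqref{v1} show that
\begin{equation}\label{cmp}
|g|\le M/d\quad\Longrightarrow\quad|Gg|\le CMv_1\le CM .
\end{equation}
Let $Zg$ be the solution with mean zero of the Neumann problem
\[
\Delta(Zg)=\frac1{|D_1|}\int_{\p D_1}g\quad\text{in }D_1,\qquad\p_\nu(Zg)=g\quad\text{on }\p D_1 .
\]
We use two standard facts. First, $\|Zg\|_{L^\infty}\le C_q\|g\|_{L^q(\p D_1)}$ for $q>n-1$. Second, for $n\ge3$ the Neumann function of $D_1$ is bounded by $C|x-y|^{2-n}$; see, for instance, \cite{ck}.

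\begin{lemma}\label{key}
Suppose that $|Zg|\le M$ in $D_1$ and $d|g|+d^2|\nabla_{\rm tan}g|\le M$ on $\p D_1$. Then
\[
\Big|Gg-\Big(\int_{\p D_1}g\Big)H\Big|\le\frac{CM}k\qquad\text{in }D.
\]
\end{lemma}

\begin{proof}
Let $m=\int g$. Since $Zg$ is bounded by $M$ and has constant Laplacian $m/|D_1|$, we have $|m|\le CM$. Extend $Zg$ to a continuous function $z$ that is harmonic in $\Omega$ and zero on $\p D$. Then $|z|\le M$. On the balls $B_x$, $x\in\p D_1$, apply the rescaled $C^{1,\alpha}$ estimates, first for the Neumann problem in $D_1$ and then for the Dirichlet problem in $\Omega$. They give $\big|\p_\nu z|_+\big|\le CM/d$. Now
\[
L(z/k)=-m\frac{\chi_{D_1}}{|D_1|}+\big(g-k^{-1}\p_\nu z|_+\big)dS .
\]
Hence $Gg-mH=k^{-1}\big(z+G(\p_\nu z|_+)\big)$, and \eqref{cmp} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2}]
\textbf{Step 1. The estimate of $E$.}
Let $g=\p_\nu v_0|_+$. Then $u-v_0=Gg$, so $E-v_0=Gg-QH$. Schauder estimates on the balls $B_x$ give $d|g|+d^2|\nabla_{\rm tan}g|\le C$. By Lemma \ref{key}, it remains to prove $|Zg|\le C$.

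By \eqref{lx}, $g=\tilde\varphi/\delta+O(1)$ on the top of $\Omega_{R_0}$, and $g$ is bounded elsewhere. Thus $g=g_0+g_1$, where $g_0$ is supported on the top of $\Omega_{R_0}$ and
\[
g_0\,dS=\frac{\nabla\tilde\varphi(0')\cdot y'}{\eps+y'\cdot Ay'}\,dy',\qquad|g_1(y)|\le C|y-P_1|^{\alpha-1}.
\]
The first density is odd in $y'$ and bounded by $C/|y'|$. The function $g_1$ is bounded in $L^q(\p D_1)$ for some universal $q>n-1$. In particular $|Q|\le C$.

Let $\Gamma(|x|)$ be the fundamental solution of $-\Delta$, and let $\mathcal Sg(x)=\int\Gamma(|x-y|)g(y)\,dS_y$. Then $\p_\nu\mathcal Sg|_-=g/2+Tg$, where $T$ has the kernel $\p_{\nu_x}\Gamma(|x-y|)=O(|x-y|^{2-n})$. Therefore
\[
Zg=2\mathcal Sg-2Z(Tg)+\text{const},
\]
and it is enough to bound $\mathcal Sg$ in $L^\infty(\p D_1)$ and $Tg$ in $L^q(\p D_1)$. For $g_1$ both bounds follow from the size of the kernels.

Consider $Tg_0$. If $n\ge3$, then
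\[
|Tg_0(x)|\le C\int_{|y'|<R_0}|x-y|^{2-n}\frac{dy'}{|y'|}\le C\big(1+\big|\log|x-P_1|\big|\big).
\]
If $n=2$, the kernel of $T$ is $C^\alpha$ in $y$, uniformly in $x$, because the curve is $C^{2,\alpha}$. Subtracting its value at $y=P_1$ and using oddness, we get $|Tg_0|\le C$.

Consider $\mathcal Sg_0$ at $x\in\p D_1$, and put $t=|x-P_1|$. By continuity we may assume $t>0$. Oddness gives
\[
|\mathcal Sg_0(x)|\le C\int_{|y'|<R_0}\big|\Gamma(|x-y|)-\Gamma(t+|y'|)\big|\frac{dy'}{|y'|}.
\]
On $|y'|\ge2t$ the integrand is at most $C(t+|y'|^2)|y'|^{-n}$. On $|y'|\le t/4$ it is at most $Ct^{1-n}$. In between it is at most $Ct^{-1}|x-y|^{2-n}$ if $n\ge3$, and at most $Ct^{-1}(1+|\log(|x-y|/t)|)$ if $n=2$. Each region contributes at most $C$. This proves $|E-v_0|\le C/k$.

\medskip\noindent\textbf{Step 2. The estimate of $H$ for $n\ge3$.}
In every dimension $H\ge0$, by the maximum principle. Take $g=(\sigma^2+|x|^2)^{-1}$. Then $\int g\ge c/\rho$ and $d|g|+d^2|\nabla g|\le C$. Moreover,
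\[
|Zg|\le C\sup_{x\in D_1}\int_{\p D_1}\frac{|x-y|^{2-n}}{\sigma^2+|y|^2}\,dS_y\le\frac C\sigma .
\]
By Lemma \ref{key} and \eqref{cmp}, $(\int g)H\le Gg+C/(k\sigma)\le C$. Hence $H\le C\rho$.

\medskip\noindent\textbf{Step 3. The estimate of $H$ for $n=2$.}
For small $\sigma$ the disk $B(-\sigma e_2,\sigma)$ lies outside $D$, so $|x+\sigma e_2|$ is comparable to $\sigma+|x|$ in $D$. Put
\[
\zeta=\log\frac{|x+\sigma e_2|}\sigma\ge0,\qquad\omega=\frac\sigma{|x+\sigma e_2|^2},\qquad
g=-\p_\nu\zeta-\omega=-\frac{\nu\cdot(x+\sigma e_2)+\sigma}{|x+\sigma e_2|^2}.
\]
The last numerator is $O(d(x))$ on $\p D_1$. Hence $|g|\le C$ and $|Zg|\le C$. Also $d^2|\nabla_{\rm tan}g|\le C$. As $\zeta$ is harmonic in $D_1$, we have $-\int g=\int\omega\ge c$. Lemma \ref{key} yields
\[
cH\le C/k+G\omega+G(\p_\nu\zeta).
\]
By \eqref{cmp}, $G\omega\le C\sigma$. Since $L\zeta=(k-1)\p_\nu\zeta\,dS$ and $\zeta\ge0$ on $\p D$, we have $(k-1)G(\p_\nu\zeta)\le\zeta$. As $k\ge1/\sigma\ge2$, it follows that $H\le C(\sigma+\zeta/k)\le C\sigma\ell$.

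This proves \eqref{sup}. Finally, $H$ has data of size $C/k\le C\rho$, and $E$ has data of size $C$. So \eqref{grad} follows from Proposition \ref{prop1}.
\end{proof}

\subsection{Proof of Proposition \ref{prop3}}

\begin{lemma}\label{blow}
Along a degenerating sequence, let $w$ be solutions with data of size $K\le C/\sigma$ and boundary values $\psi$. Suppose that the functions $W(y)=w(\sigma y)$ are uniformly bounded on $B(0,R)\cap\sigma^{-1}D$ for each $R$. Then, along a subsequence, $\sigma\nabla\tilde\psi(0')\to p$, and $W|_{\sigma^{-1}\overline D_1}$ converges locally uniformly to a solution $U$ of \eqref{model}. For each fixed $y'\in\R^{n-1}$,
\begin{equation}\label{conv}
\sigma^2\nabla w(\sigma y',x_n)\to F(y')e_n\quad\text{uniformly for }h(\sigma y')\le x_n\le\eps+h_1(\sigma y').
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1. Compactness.}
The sets $\sigma^{-1}D_1$ converge to $\R^n_+$, locally in $C^2$. By Proposition \ref{prop1}, $\sigma^2|\nabla w|\le C_R$ in $\overline\Omega\cap B(0,R\sigma)$. In $\sigma^{-1}D_1$ we have $\Delta W=\sigma^2f\to0$, and the Neumann data
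\begin{equation}\label{neu}
\p_\nu W|_-=(k\sigma)^{-1}\sigma^2\p_\nu w|_+
\end{equation}
are locally bounded. So $W$ is locally bounded in $H^1$ and in a H\"older space, up to the boundary. A subsequence converges to a harmonic function $U\in C(\overline{\R^n_+})$. We may assume that $\sigma\nabla\tilde\psi(0')\to p$, and then $\tilde\psi(\sigma y')\to p\cdot y'$ locally uniformly. Define $F$ by \eqref{model}.

\medskip\noindent\textbf{Step 2. Points where $b(y')>0$.}
Let $z=(\sigma y',h(\sigma y'))$, $\delta=\delta(\sigma y')$ and $V(X)=w(z+\delta X)$. The rescaled gaps converge to the strip $\{0<X_n<1\}$, and $V$ is uniformly bounded on $|X|\le\sigma/\delta\to\infty$. By Lemma \ref{local}, $V$ is locally bounded in $C^{1,\alpha}$ on the closure of the gap.

Any limit of $V$ is bounded and harmonic in the strip. It equals $p\cdot y'$ on the bottom. By Step 1 and $\delta=o(\sigma)$, it equals $U(y',0)$ on the top. It is therefore affine in $X_n$. Since $\delta/\sigma^2\to b(y')$, this proves \eqref{conv} at $y'$.

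In particular $F$ is locally bounded. Dominated convergence in \eqref{neu} gives $\p_nU=\tau F$ in the weak sense. Where $b>0$ this is a Robin condition with smooth coefficients, so it holds classically. Thus $U$ solves \eqref{model}.

\medskip\noindent\textbf{Step 3. The point $y'=0$ when $\tau=1$.}
Now $k\sigma\to1$, $k^2\eps\to0$ and $K\le Ck$. In the inclusion, $k^2\Psi(\sigma y)\to y'\cdot Ay'+y_n$. Fix a small $t\le r_0/2$, let $r=t/k$, and consider
\[
\hat w=w-\tilde\psi-F(0)k^2\Psi\qquad\text{in }\mathcal C_{2r}.
\]
The following bounds hold sufficiently far along the sequence. In the gap, \eqref{corebd} gives $|\hat w|\le C'k^2\delta\le C'(t^2+k^2\eps)$, with $C'$ independent of $t$. In the inclusion, Step 1 and \eqref{F0} give $|\hat w|\le t\eta(t)$, where $\eta(t)\to0$ as $t\to0$. Moreover $|\Delta\hat w|\le C'k^2$, and by \eqref{J},
\[
|J\hat w|\le C'(Kkr+k^3r^2)\le C'kt.
\]
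After adding a multiple of $t$ to $\eta(t)$, we can apply Lemma \ref{core} with $M=k^2\eta(t)$. It gives
\[
|\hat w|\le C\eta(t)k^2\Psi\qquad\text{in }\mathcal C_{t/k}.
\]

Now let $V(X)=w(\eps X)/(k^2\eps)$. Locally uniformly, $\Psi(\eps X)/\eps\to\min(X_n,1)$ and $\tilde\psi(\eps X)/(k^2\eps)\to0$. Since $t$ is arbitrary, $V\to F(0)\min(X_n,1)$ locally uniformly. By Lemma \ref{local}, the convergence holds locally in $C^1$ on the closure of the gap. Hence $k^{-2}\nabla w\to F(0)e_n$ uniformly on $\overline{PP_1}$, which is \eqref{conv}.
\end{proof}

\begin{lemma}\label{uniq}
Let $p=0$.
\begin{itemize}
\item[\rm(a)] If $n=2$ and $\tau>0$, every bounded solution of \eqref{model} is zero.
\item[\rm(b)] Problem \eqref{model}, \eqref{norm} has at most one solution.
\item[\rm(c)] If $U\ge0$ is a nonzero solution of \eqref{model}, then $F(0)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $U(0)=0$ if $b(0)=0$.

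(a) Let $\zeta=M+\log|y+e_2|$, with $M>0$ so large that $b\,\p_2\zeta\le\tau\zeta$ on the boundary. For $\eta>0$ the function $U-\eta\zeta$ tends to $-\infty$ at infinity. If it had a positive maximum, this would be attained at a boundary point with $b>0$. At that point
\[
0\ge b\,\p_2(U-\eta\zeta)\ge\tau(U-\eta\zeta)>0,
\]
which is impossible. Letting $\eta\to0$ gives $U\le0$. The same applies to $-U$.

(b) Let $U$ be the difference of two solutions. If $n\ge3$, then $U\to0$ at infinity. By the Hopf lemma, a positive maximum or a negative minimum would contradict $b\,\p_nU=\tau U$. So $U=0$.

If $n=2$, then $\int F=0$ and $F(t)=O\big((1+t^2)^{-1}\log(2+|t|)\big)$. So the potential $\frac\tau\pi\int\log|y-(t,0)|\,F(t)\,dt$ is bounded. By even reflection and Liouville's theorem, it differs from $U$ by a constant; the origin is a removable singularity. Thus $U$ is bounded. If $\tau>0$, apply (a). If $\tau=0$, then $U$ is constant, and $\int F=0$ forces $U=0$.

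(c) If $b(0)=0$, this is the Hopf lemma. If $b(0)>0$ and $U(0)=0$, the Hopf lemma gives $0<\p_nU(0)=\tau F(0)=0$. So $U(0)>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop3}]
By \eqref{sup}, Lemma \ref{blow} applies to $w=\mu H$, with $p=0$. Any limit $U$ is nonnegative. Steps 1 and 2 show that it satisfies \eqref{norm}. By Lemma \ref{uniq}, the limit is then independent of the subsequence and $F(0)>0$, and \eqref{conv} gives the assertion about $H$.

From the equation for $H$ and Green's formula in $\Omega$,
\begin{equation}\label{flux}
1=-\int_{\p D_1}\p_\nu H|_+=-\int_{\p D_1}H\,\p_\nu v_1|_+ .
\end{equation}

\noindent\textbf{Step 1. Normalization for $n=2$.}
The growth condition follows from \eqref{sup}. By \eqref{grad}, the part of $\p D_1$ away from $\Omega_{R_0}$ contributes $O(\sigma|\log\sigma|)$ to the first integral in \eqref{flux}. In the remaining part substitute $x_1=\sigma y_1$. The integrand is bounded by $C(1+y_1^2)^{-1}\log(2+|y_1|)$, and it tends to $F(y_1)$ by \eqref{conv}. Hence $\int F=1$.

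\medskip\noindent\textbf{Step 2. Normalization for $n\ge3$.}
Let $\bar H$ be the mean of $H$ over $\p D_1$. By \eqref{grad} and $k^{-1}\le\sigma$,
\[
\big|\p_\nu H|_-(y)\big|\le\frac{C\rho\,\sigma}{\sigma^2+|y|^2}\le C\rho\,\sigma^{1/2}|y|^{-3/2}.
\]
Since $1<3/2<n-1$, the representation by the Neumann function gives, for $x\in\overline D_1$,
\begin{equation}\label{far}
|H(x)-\bar H|\le C\rho\,\sigma^{1/2}\int_{\p D_1}|x-y|^{2-n}|y|^{-3/2}dS_y+\frac Ck\le C\rho\Big(\frac\sigma{|x|}\Big)^{1/2}.
\end{equation}
Insert this in the last integral of \eqref{flux} and use \eqref{v1}. If $n\ge4$, then $\int_{\p D_1}|x|^{-5/2}\le C$ and $\lambda=-\int\p_\nu v_1|_+$. So $1=\lambda\bar H+O(\sigma^{1/2})$.

If $n=3$, consider first the top of $\Omega_\sigma$. There $H\le C\rho\delta/\sigma^2$ by \eqref{grad}, so this part contributes $O(\rho)$. On the rest of $\p D_1$, replacing $H$ by $\bar H$ costs $O(\rho)$, by \eqref{far}. The integral of $-\p_\nu v_1|_+$ over this set is
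\[
\int_{\sigma<|x'|<R_0}\frac{dx'}{\eps+x'\cdot Ax'}+O(1)=\lambda+O(1).
\]
As $\bar H\le C\rho$, we get $1=\lambda\bar H+O(\rho)$.

In both cases $\lambda\bar H\to1$. Now \eqref{far} gives $|U(y)-1|\le C|y|^{-1/2}$.

\medskip\noindent\textbf{Step 3. The remainder $E$.}
If $n\ge3$, then \eqref{grad} gives $\sigma^2\mu|\nabla E|\le C\sigma/\rho\to0$.

If $n=2$, apply Lemma \ref{blow} to $w=E/\sigma$, which is allowed by \eqref{sup}. Since $v_0=0$ in $D_1$, any limit $U$ satisfies $|U|\le C\tau$. If $\tau=0$, then $U=0$. If $\tau>0$, then $U(y_1,y_2)+U(-y_1,y_2)$ is a bounded solution of \eqref{model} with $p=0$, because $b$ is even. It vanishes by Lemma \ref{uniq}(a). In either case $U(0,y_2)\equiv0$, so the corresponding $F(0)$ is zero. By \eqref{conv}, $\sigma\nabla E\to0$ uniformly on $\overline{PP_1}$.
\end{proof}

\subsection{The case $0<k\le1$}

\begin{proof}[Proof of Theorem \ref{thm1} (ii)]
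Fix a small universal $R$ and assume $\eps\le R^2$. For $|z'|<R$ let $\xi=x_n-h(x')+|x'-z'|^2$ in $\mathcal C_{2R}$. This function is $C^2$ across the interface, where $\p_\nu\xi\le-1/2$. So $J\xi=(k-1)\p_\nu\xi\ge(1-k)/2$.

For a large universal $\Lambda$, the function $\Phi=1-e^{-\Lambda\xi}$ satisfies $\Delta\Phi\le-c$ and $J\Phi\ge c(1-k)$. It is nonnegative, and it is at least $c$ on the top and the lateral boundary. On the other hand, $u-\tilde\varphi$ vanishes on the bottom and
\[
|u-\tilde\varphi|+|\Delta(u-\tilde\varphi)|\le C,\qquad|J(u-\tilde\varphi)|\le C(1-k).
\]
Comparing with $C\Phi$ and setting $x'=z'$, we obtain $|u-\tilde\varphi|\le C(x_n-h(x'))$ in $\mathcal C_R$.

Hence $\operatorname{osc}_{D\cap B_x}u\le Cd(x)$ for $x\in\overline\Omega$ with $|x|\le R/2$. For the other $x\in\overline\Omega$ this follows from $|u|\le1$. Lemma \ref{local} now bounds $\nabla u$ in $\overline\Omega$ and on the inner side of $\p D_1$. The maximum principle bounds it in $D_1$.
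\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec3}

Let $A=\kappa I$, and put $a=\sqrt{(1-\tau^2)/\kappa}$ and $\beta=\tau/\kappa$. For $p=0$ the boundary condition in \eqref{model} reads
\begin{equation}\label{robin}
(a^2+|y'|^2)\,\p_nU=\beta U .
\end{equation}
We solve it by placing charges along the negative $y_n$-axis. Continuous distributions of image charges were used for nearly touching cylinders and spheres in \cite{mpm,po,ly}.

\begin{prop}\label{prop4}
Let $F_{\tau,\kappa}$ be the value $F(0)$ for the solution of \eqref{model}, \eqref{norm} with $p=0$ and $A=\kappa I$. For $\tau<1$,
\begin{equation}\label{explicit}
F_{\tau,\kappa}=\frac1{\pi a}\Theta_2\Big(\frac\beta{2a}\Big)\ \ (n=2),\qquad
F_{\tau,\kappa}=\frac1{\kappa a^2}\Theta_n\Big(\frac\beta{2a}\Big)\ \ (n\ge3).
\end{equation}
For $\tau=1$ the value is $\kappa/\pi$ if $n=2$, and $(n-2)\kappa$ if $n\ge3$. The function $(\tau,\kappa)\mapsto F_{\tau,\kappa}$ is positive and continuous on $[0,1]\times(0,\infty)$.
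\end{prop}

\begin{proof}
By Lemma \ref{uniq}(b), it is enough to exhibit a solution. For $\tau=0$ take $U=1$ if $n\ge3$ and $U=1/(\pi a)$ if $n=2$.

Let $\tau>0$. For $t>a$ set
\[
m(t)=\Big(\frac{t-a}{t+a}\Big)^{\beta/(2a)}\ \text{ if }a>0,\qquad m(t)=e^{-\beta/t}\ \text{ if }a=0 .
\]
Then $m$ increases from $0$ to $1$, and $(t^2-a^2)m'=\beta m$. Consider the harmonic functions
\[
g_t(y)=\log\frac{|y+te_2|}{\sqrt{t^2-a^2}}\ \ (n=2),\qquad
g_t(y)=\Big(\frac{\sqrt{t^2-a^2}}{|y+te_n|}\Big)^{n-2}\ \ (n\ge3).
\]
As $t\to\infty$ they tend to $g_\infty=0$ and $g_\infty=1$, respectively. Differentiation gives
\[
(a^2+|y'|^2)\,\p_ng_t=-(t^2-a^2)\,\p_tg_t\qquad\text{on }\{y_n=0\}.
\]
Let $I(y)=\int_a^\infty g_t(y)m'(t)\,dt$. For $j\ge1$ we have $|\nabla^jg_t|\le C_jt^{-j}$ and $\int t^{-j}m'<\infty$, so $I$ is smooth on $\overline{\R^n_+}$. Integrating by parts, we find on the boundary
\[
(a^2+|y'|^2)\,\p_nI=-\beta\int_a^\infty m\,\p_tg_t\,dt=\beta(I-g_\infty).
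\]
Therefore $U=\tau I/\pi$ for $n=2$, and $U=1-I$ for $n\ge3$, satisfy \eqref{robin}, with $F=\p_nU/\tau$.

If $n\ge3$, then $0\le g_t\le1$, and $U\to1$ at infinity by dominated convergence. Moreover,
\[
F(0)=\frac{n-2}\kappa\int_a^\infty(t^2-a^2)^{\frac{n-4}2}t^{1-n}m(t)\,dt .
\]
If $n=2$, then $0\le g_t(y)-g_t(0)\le\log(1+|y|/t)$, so $U$ has at most logarithmic growth. Moreover,
\[
F(y_1)=\frac1\pi\int_a^\infty\frac{t\,m'(t)}{t^2+y_1^2}\,dt,\qquad
\int_\R F=1,\qquad F(0)=\frac1\pi\int_a^\infty\frac{m(t)}{t^2}\,dt .
\]
For $a>0$ the substitution $t\mapsto a/t$ gives \eqref{explicit}. For $a=0$ we have $\beta=1/\kappa$, and the substitution $t\mapsto1/t$ gives the stated values.

Continuity at points with $\tau<1$ follows by dominated convergence. As $\gamma\to\infty$, the substitution $t\mapsto t/\gamma$ in the definition of $\Theta_n$ gives
\[
\Theta_2(\gamma)\sim\frac1{2\gamma},\qquad\Theta_n(\gamma)\sim\frac{n-2}{4\gamma^2}\quad(n\ge3).
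\]
This yields continuity at $\tau=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
As in Section \ref{sec2}, we may assume $k<\infty$, $\varphi(P)=0$ and $\|\varphi\|_{C^2(\p D)}\le1$. Put $\tau=(k\sigma)^{-1}$. Then $1-\tau^2=\eps/\sigma^2$ and $\beta/(2a)=1/(2k\sqrt{\kappa\eps})$. In every dimension \eqref{explicit} becomes
\[
F_{\tau,\kappa}=\frac{\sigma^2\mu}{\eps\lambda}\,\Theta_n\Big(\frac1{2k\sqrt{\kappa\eps}}\Big).
\]
By \eqref{decomp}, the bound $|Q|\le C$, Proposition \ref{prop3} and the continuity of $F_{\tau,\kappa}$,
\[
\max_{\overline{PP_1}}\big|\sigma^2\mu\nabla u-QF_{\tau,\kappa}e_n\big|\to0
\]
along every degenerating sequence. Hence this holds uniformly as $\sigma\to0$. Since $\kappa_0\le\kappa\le C$, we have $F_{\tau,\kappa}\ge c$, and \eqref{asymp} follows.
\end{proof}

\end{document}
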